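# One inequality for Gray-mapped rank modulation codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazumdar, Barg and Zémor convert binary codes into permutation codes for the Kendall metric. Their main results are that the conversion never decreases distance, and that it sends almost every binary linear code of suitable dimension to a code with the optimal trade-off between rate and distance. We derive these results, for the same map, from one inequality, proved by counting multiples of $2^k$ in an interval. We also obtain explicit optimal families from Reed–Solomon codes, in place of algebraic-geometry codes.

## 1. The theorem

Let $n\ge2$ and $N=n-1$. Logarithms are to base 2. We write permutations of $\{1,\dots,n\}$ as words. The *Kendall distance* $d_\tau(\sigma,\pi)$ is the least number of swaps of adjacent symbols that turn $\sigma$ into $\pi$. Let $c_i(\sigma)$ be the number of symbols smaller than $i$ that stand to the right of $i$ in $\sigma$.

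The *Gray bits* of an integer $u\ge 0$ are
$$
g_j(u)=\bigl(\lfloor u/2^j\rfloor-\lfloor u/2^{j+1}\rfloor\bigr)\bmod 2,\qquad j\ge0. \tag{1}
$$
In terms of the binary digits $b_j$ of $u$, this is the usual rule $g_j=b_j+b_{j+1}$ over $\mathbb F_2$. The rule is linear and triangular, so it gives a bijection from $\{0,\dots,2^s-1\}$ to $\mathbb F_2^s$.

Put $m_i=\lfloor\log i\rfloor$. Counting the pairs $(i,j)$ with $2\le 2^j\le i\le n$ in two ways gives
$$
m:=\sum_{i=2}^n m_i=\sum_{j=1}^{m_n}(n+1-2^j)=(n+1)\lfloor\log n\rfloor-2^{\lfloor\log n\rfloor+1}+2 .
$$
Thus $m=N\log n+O(n)=\log n!+O(n)$.

**The map.** Write $x\in\mathbb F_2^m$ as $(x_{ij})$, where $2\le i\le n$ and $0\le j<m_i$. We call $i$ the *block* and $j$ the *level* of the bit $x_{ij}$. Let $u_i(x)<2^{m_i}\le i$ be the integer whose Gray bits form block $i$. Start with the word $1$ and, for $i=2,\dots,n$, insert $i$ so that exactly $u_i(x)$ symbols stand to its right. The resulting permutation $F(x)$ satisfies
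$$
c_i(F(x))=u_i(x).
$$
This is the map $J\circ\Psi$ of [1]. For a code $A\subseteq\mathbb F_2^m$, let $D(A)$ be the minimum Kendall distance of $F(A)$.

**Theorem.** *In (b)–(d), fix $0<\epsilon<1$ and let $n$ be sufficiently large.*

**(a)** *If $A$ has $M$ words and minimum Hamming distance $d$, then $F(A)$ has $M$ words and $D(A)\ge d$. A decoder for $t$ bit errors in $A$ yields a decoder for $t$ Kendall errors in $F(A)$.*

**(b)** *If $d\ge\epsilon m$, then $D(A)=\Omega(n^{1+\epsilon})$.*

**(c)** *There is $\rho=\epsilon m+O(n\log\log n)$ such that, for each $1\le K\le m$, the fraction of $K$-dimensional linear codes with $D(A)<n^{1+\epsilon}$ is at most $2^{K+\rho-m}$.*

*In particular, $K=\lfloor m-\rho-n\rfloor$ gives $K/m\to1-\epsilon$, with an exceptional fraction of at most $2^{-n}$. At any fixed rate below $1-\epsilon$, the exceptional fraction is $2^{-\Omega(m)}$.*

**(d)** *There is an explicit linear code $A$ of dimension at least $(1-\epsilon)m-O(n\log\log n)$ such that $F(A)$ corrects up to $n^{1+\epsilon}$ Kendall errors. Construction, encoding and decoding take time polynomial in $n$.*

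## 2. Previous results and what is new

The rate of a permutation code $C$ is $\log|C|/\log n!$. Barg and Mazumdar [2] showed that the best asymptotic rate at distance $\Theta(n^{1+\epsilon})$ is $1-\epsilon$. So the rates in (c) and (d) are optimal.

Parts (a), (b) and (c) are Theorems 8, 10 and 11 of Mazumdar, Barg and Zémor [1], with (c) made quantitative. They also construct explicit families of rate $1-\epsilon-\beta$ and distance $\Omega(n^{1+\epsilon-\alpha})$, for arbitrarily small $\alpha,\beta>0$. Part (d) implies that such families exist. Zhou, Schwartz, Jiang and Bruck [4] adapted the Gray construction to systematic codes, and showed nonconstructively that systematic codes attain the same optimal rate. I know of no proof of (b) or (c) other than those in [1].

The new ingredient is inequality $(\star)$ below. It ignores the lowest $k$ bits of each block and weights the others by $2^k$. It replaces three separate distance arguments in [1].

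| Part | Proof in [1] | Proof here |
|---|---|---|
| (a) | Lemma 4 and Propositions 5–7 | $(\star)$ with $k=0$ |
| (b) | Also Proposition 9, using the reflection property and convexity | $(\star)$ with $k=\lfloor d/N\rfloor-2$ |
| (c) | Also averaging over blocks and Lemma 12, using the Lovász Local Lemma and a rank estimate for random matrices | $(\star)$ with $k=\lceil\epsilon\log n\rceil+1$, and a union bound |
| Explicit families | Theorem 14, with Hermitian and Garcia–Stichtenoth codes | One Reed–Solomon code |

The old proof of (a) is already short, so most of the saving is in the other parts. The new proof also avoids faulty steps in the old proofs of (b) and (c); see Section 4. The permutation-polynomial construction of [1] and the finite-length estimates of its Construction III are separate results, which I do not treat.

Several ideas are borrowed.

- Inequality (2) is due to Jiang, Schwartz and Bruck [3]. We reprove it.
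- The link between Gray bits and divisibility by powers of 2 is classical [5].
- The union bound is the standard Gilbert–Varshamov argument for linear codes.
- In (d), rounding the $c_i$ comes from Construction III of [1]. Restricting Reed–Solomon symbols to binary subspaces follows [6].

The proofs of (a)–(c) use no cited result. The proof of (d) uses only Reed–Solomon decoding.

## 3. Proof

For $z\in\mathbb F_2^m$, let $w_k(z)$ be the number of ones of $z$ at levels $\ge k$. Thus $w_0$ is the Hamming weight. At most $kN$ coordinates have level below $k$.

**Lemma.** *For all $x,y\in\mathbb F_2^m$ and every integer $k\ge0$,*
$$
d_\tau(F(x),F(y))\ \ge\ \sum_{i=2}^n|u_i(x)-u_i(y)|\ \ge\ N+2^k\bigl(w_k(x+y)-N\bigr). \tag{$\star$}
$$

*Proof.* Swapping adjacent symbols $a<b$ changes $c_b$ by one and changes no other $c_i$. Hence, for all permutations $\sigma,\pi$,
$$
d_\tau(\sigma,\pi)\ge\sum_{i=2}^n|c_i(\sigma)-c_i(\pi)|. \tag{2}
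$$
This gives the first inequality.

By (1), $g_j(u)$ is the parity of the number of odd multiples of $2^j$ in $\{1,\dots,u\}$. So if $u\le v$ and $g_j(u)\ne g_j(v)$, then $\{u+1,\dots,v\}$ contains an odd multiple of $2^j$. Different values of $j$ give different integers. Therefore, if the Gray bits of $u$ and $v$ differ at $w$ levels $\ge k$, this interval contains $w$ distinct multiples of $2^k$, and
$$
v-u\ge 1+2^k(w-1).
$$
This also holds for $w=0$, when the right side is at most $0$. Summing over the $N$ blocks gives the second inequality. ∎

In particular,
$$
w_k(x+y)\ge 2N\quad\Longrightarrow\quad d_\tau(F(x),F(y))\ge 2^kN. \tag{3}
$$

**Proof of (a).** For $k=0$, the right side of $(\star)$ is the Hamming distance between $x$ and $y$. So $F$ is injective and $D(A)\ge d$.

To decode a permutation $\pi$ within distance $t$ of $F(x)$, define $y$ by $u_i(y)=\min\{c_i(\pi),\,2^{m_i}-1\}$. Then $|u_i(x)-u_i(y)|\le|u_i(x)-c_i(\pi)|$ for every $i$. By (2) and the second inequality of $(\star)$, the words $x$ and $y$ differ in at most $t$ bits. Apply the binary decoder to $y$. ∎

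**Proof of (b).** Take $k=\lfloor d/N\rfloor-2$. Since $d\ge\epsilon m$, we have $k\ge\epsilon\log n-O(1)$, so $k\ge 0$ for large $n$. Distinct codewords satisfy $w_k(x+y)\ge d-kN\ge2N$. By (3), $D(A)\ge2^kN=\Omega(n^{1+\epsilon})$. ∎

**Proof of (c).** Take $k=\lceil\epsilon\log n\rceil+1$, so that $2^kN\ge n^{1+\epsilon}$. Call $z$ *light* if $w_k(z)<2N$. By (3), a linear code with no nonzero light word has $D(A)\ge n^{1+\epsilon}$.

For large $n$ we have $m\ge 2N$, so the number of light words is at most
$$
2^{kN}\sum_{w\le 2N}\binom mw\ \le\ 2^{kN}\Bigl(\frac{em}{2N}\Bigr)^{2N}=:2^\rho .
$$
Since $kN=\epsilon m+O(n)$ and $m/N\le\log n$, we have $\rho=\epsilon m+O(n\log\log n)$. By symmetry, each nonzero word lies in a fraction $(2^K-1)/(2^m-1)\le2^{K-m}$ of the $K$-dimensional linear codes. A union bound over the nonzero light words finishes the proof. ∎

**Proof of (d).** Put
$$
s=\lceil\log n\rceil,\qquad t=\lceil n/\log n\rceil,\qquad k=\lceil\log(n^\epsilon\log n)\rceil+1,
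$$
so that $2^{k-1}t\ge n^{1+\epsilon}$, and $2t<N$ for large $n$. Choose distinct nonzero $\alpha_2,\dots,\alpha_n\in\mathbb F_{2^s}$. We use the textbook fact [7, Chs. 5–6] that the generalized Reed–Solomon code
$$
\mathcal R=\Bigl\{(v_2,\dots,v_n)\in\mathbb F_{2^s}^{N}:\ \sum_{i=2}^n v_i\alpha_i^{\,j}=0\ \text{ for } 0\le j<2t\Bigr\}
$$
has a polynomial-time decoder that corrects any $t$ symbol errors.

Identify the integers in $[0,2^s)$ with elements of $\mathbb F_{2^s}$ by reading their binary digits as coordinates in a fixed basis. Define
$$
A=\bigl\{x:\ \text{every } u_i(x) \text{ is a multiple of } 2^k,\ \text{ and }\ (u_2(x),\dots,u_n(x))\in\mathcal R\bigr\}.
$$
The binary digits of $u_i(x)$ are linear functions of $x$. So $A$ is defined by at most
$$
kN+2ts=\epsilon m+O(n\log\log n)
$$
binary linear equations. This gives the dimension bound. The field has fewer than $2n$ elements, and Gaussian elimination gives an encoder in polynomial time.

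Now let $x\in A$ and $d_\tau(F(x),\pi)\le n^{1+\epsilon}$. Round each $c_i(\pi)$ to a nearest multiple of $2^k$ in $[0,2^{m_i})$. The result can differ from $u_i(x)$ only if $|c_i(\pi)-u_i(x)|\ge2^{k-1}$. By (2), this happens for at most $t$ indices $i$. The decoder of $\mathcal R$ therefore recovers every $u_i(x)$, and hence $x$. ∎

## 4. Two remarks

Neither remark is needed for the proof.

**Faulty steps in the earlier argument.** The proof of Proposition 9 in [1] asserts that Gray words at Hamming distance $w\ge 1$ represent integers at least $2^{w-1}$ apart. However, $001$ and $110$ represent $1$ and $4$.

The proof of Theorem 11 in [1] needs nearby integers to share their leading Gray bits. However, the $s$-bit Gray words of $2^{s-1}-1$ and $2^{s-1}$ differ in the leading bit. That proof also applies Lemma 12, which concerns one fixed set of coordinates, to a set that depends on the pair of codewords.

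Inequality $(\star)$ avoids these problems by allowing one free high-level difference per block, wherever it occurs.

**The exceptional fraction in (c).** Theorem 11 of [1] speaks of an "exponentially decaying fraction" without naming the exponent. Part (c) gives $2^{-\Omega(m)}$ at every fixed rate below $1-\epsilon$. For any prescribed positive $\lambda=o(m)$, such as $\lambda=n$, it gives $2^{-\lambda}$ at a rate tending to $1-\epsilon$. One cannot have $2^{-\Omega(m)}$ and a rate tending to $1-\epsilon$ at once:

*If $K/m\to1-\epsilon$ and $\gamma>0$ is fixed, then at least a fraction $2^{-o(m)}$ of the $K$-dimensional linear codes have $D(A)<\gamma n^{1+\epsilon}$.*

To prove this, let $h=\lfloor\log(\gamma n^\epsilon)\rfloor$, and let $U$ be the space of words supported on levels below $h$. Its dimension is $L=\sum_i\min(h,m_i)=\epsilon m+O(n)$. For $z\in U$, every $u_i(z)$ is less than $2^h$. The permutation $F(z)$ is reached from the identity $F(0)$ by moving $i=2,\dots,n$ in turn $u_i(z)$ places to the left. So every linear code that meets $U\setminus\{0\}$ has $D(A)<2^hN\le\gamma n^{1+\epsilon}$.

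Generate a uniformly random $K$-dimensional code from a random ordered basis, and let $V$ be the span of the first $K-1$ basis vectors. If $V\cap U\ne\{0\}$, the code already meets $U\setminus\{0\}$. Otherwise it does so whenever the last vector lies in $(V+U)\setminus V$, which has probability at least $2^{K-1}(2^L-1)/2^m$. The fraction of codes that meet $U\setminus\{0\}$ is therefore at least $\min\{1,2^{K+L-m-2}\}=2^{-o(m)}$.
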